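# Optimal closure of sign-switching dark energy histories: Scalar-field realizability, curvature cost, and sharp error laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sign-switching dark energy history that no regular potential generates exactly may still be generated to high accuracy. We determine how high. For a minimally coupled phantom field with $|V_{,\phi\phi}|\le M^2H_0^2$, we minimize the mismatch with a prescribed history over all potentials and all initial data, keeping the full gravitational backreaction. We first give necessary and sufficient conditions for an arbitrary history to be realizable in each of three regularity classes. We then solve the minimization problem at large $M$ for the three standard profiles. For the error-function model (ECDM), followed into the infinite future, the least density error is $\exp[-M^2/(\eta E_\infty)^2+O(M)]$, where $\eta$ is the transition sharpness and $E_\infty H_0$ the final Hubble rate. For the smooth-step model (SSCDM), it is asymptotic to an explicit constant times $M^{-5}$. For the ladder model (L$\Lambda$CDM) and abrupt $\Lambda_{\rm s}$CDM, the least value of $\int|H-H_{\rm target}|\,dt$ is asymptotic to $\kappa\sum_n\Delta H_n/(MH_0)$, where $\Delta H_n$ are the jumps of the Hubble rate and $\kappa=\pi(\pi+8)/[8(\pi+4)]$. Each law consists of a lower bound valid for every potential and a construction that attains it. Additional phantom fields do not improve the rates. All results are analytic and concern the homogeneous background.

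## I. Introduction

The accelerated expansion of the Universe [1] is described economically by a positive cosmological constant [2]. Persistent disagreements between cosmological datasets [3] have nevertheless encouraged models in which the dark energy (DE) density was negative in the past. In $\Lambda_{\rm s}$CDM the sign changes abruptly near $z\sim2$ [4]. The ECDM, SSCDM, and L$\Lambda$CDM models replace this jump by an error function, a polynomial step of finite duration, and a staircase, respectively [5].

Whether such histories can arise from a scalar field is an instance of the classical reconstruction problem [6], developed for sign-changing densities in Ref. [7]. The closest earlier work is that of Adil *et al.* [8], who found a regularity hierarchy among the three models. ECDM has a smooth phantom potential on finite intervals. SSCDM requires a force that is not Lipschitz, with a loss of uniqueness of the kind discussed in Ref. [9]. The Ladder has no realization with locally integrable kinetic energy. Those authors also evolved fitted sigmoid–Gaussian potentials and reported maximal density errors of $0.158$ for ECDM and $1.72$ for SSCDM, in units of the present critical density.

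These obstructions concern exact reproduction, and the quoted errors concern particular templates. Neither determines how close a regular potential can come. For abrupt transitions, Akarsu *et al.* showed that steepening a $\tanh$ potential does not produce a density jump [10], and Mortonson, Hu, and Huterer reconstructed potentials for chosen rapid transitions [11]. We are not aware of an earlier error bound that is both valid for all potentials and attained.

Our first step is to replace the three examples of Ref. [8] by criteria for an arbitrary history. In a second step, which gives the principal result, we fix the largest curvature $M^2H_0^2$ of the potential and compute the least possible closure error as $M\to\infty$. It is Gaussian in $M$ for ECDM, of order $M^{-5}$ for SSCDM, and of order $M^{-1}$ for the Ladder. We obtain the exact leading exponent in the first case and the exact leading coefficient in the other two. Large $M$ is a regime already in use: the $\tanh$ benchmark of Ref. [12] has $M\simeq130$.

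The proofs combine a rescaling argument with two classical tools, Sturm comparison in Prüfer form [13] and the dispersive ordering of probability distributions [14]. Related orderings of Schrödinger ground states appear in Ref. [15]. The comparison statements that we need are proved below.

Three limits of scope should be kept in mind. First, the error laws are asymptotic in $M$. Second, the initial data are optimized along with the potential, and the resulting trajectories are not claimed to be attractors. Third, a phantom field is a ghost when quantized [16], so it serves here only as a description of the background.

Sections II and III set out the background equations and the reconstruction. Section IV defines the targets and the errors and derives the general estimates. The results are stated and proved in Sec. V, and Sec. VI concludes. Appendix A proves the extremal inequality used for the Ladder.

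## II. Background

We consider a spatially flat FLRW spacetime in general relativity. Let $x=\ln a$ and $\tau=H_0t$, where $H_0$ is the present Hubble rate of the target and is held fixed as a unit. Densities and potentials are measured in units of $3M_{\rm Pl}^2H_0^2$, and the field in units of $M_{\rm Pl}$. Subscripts $x$ and $\tau$ denote derivatives. With $E=H/H_0$ and DE density $\rho$, the Friedmann equation is

$$
E^2=m(x)+\rho,\qquad E=x_\tau>0,\qquad m(x)=\Omega_{\rm m0}e^{-3x}+\Omega_{\rm r0}e^{-4x}. \tag{1}
$$

A *history* is a bounded function $\rho_*(x)$ on an interval $I$ such that $E_*^2=m+\rho_*$ has a positive lower bound. Starred quantities refer to this target. Constants implicit in $O(\cdot)$ may depend on the target and on $I$, but not on $M$.

## III. Effective scalar-field reconstruction

### A. Klein–Gordon equation and the curvature bound

An increasing density requires the phantom sign of the kinetic term [7,8]. Writing $u=\phi_\tau$, the density and the field equation are

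$$
\rho=V(\phi)-\frac{u^2}{6},\qquad u_\tau+3Eu=g\equiv3V'(\phi). \tag{2}
$$

A *solution* is a $C^2$ field obeying Eqs. (1) and (2). These equations imply

$$
\rho_x=u^2,\qquad E_\tau=\tfrac12\,(m_x+u^2). \tag{3}
$$

For $M>0$, let $\mathcal V_M$ be the set of potentials $V\in C^1(\mathbb R)$ with

$$
3\,|V'(\phi)-V'(\bar\phi)|\le M^2|\phi-\bar\phi|\qquad\text{for all }\phi,\bar\phi. \tag{4}
$$

In physical units this is $|V_{,\phi\phi}|\le M^2H_0^2$ almost everywhere. Along any solution it gives

$$
|g_\tau|\le M^2|u|. \tag{5}
$$

Inequalities involving the derivative of a Lipschitz function are always understood almost everywhere. We do not assume that the field moves monotonically.

### B. Reconstructing the potential from the field velocity

Our constructions use the standard inverse map in the following form. Let $u>0$ have a locally Lipschitz first derivative, and let $\rho_x=u^2$ with $m+\rho>0$. Then $\phi=\int u\,d\tau$ is strictly increasing, so $V(\phi)=\rho+u^2/6$ is single valued. Differentiating this relation gives Eq. (2). The curvature $\mu\equiv3V''=g_\tau/u$ is

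$$
\mu=\frac{u_{\tau\tau}+3Eu_\tau}{u}+3E_\tau
=E^2\,\frac{u_{xx}+3u_x}{u}+\frac{m_x+u^2}{2}\Big(\frac{u_x}{u}+3\Big). \tag{6}
$$

If $|\mu|\le M^2$, continuing $V$ linearly beyond the traversed field range gives a member of $\mathcal V_M$ that generates $\rho$.

## IV. Methodology

### A. Phenomenological sign-switching DE histories

We use the definitions of Refs. [5,8].

*1. ECDM –* With $\eta>0$ and $x_\dagger<0$,

$$
\rho_*=E_\infty^2\operatorname{erf}y,\qquad y=\eta(x-x_\dagger),\qquad E_\infty^2=\frac{\Omega_{\rm de0}}{\operatorname{erf}(-\eta x_\dagger)}. \tag{7}
$$

*2. SSCDM –* The density is $-\Omega_{\rm de0}$ for $x\le x_i$ and $+\Omega_{\rm de0}$ for $x\ge x_f=x_i+\Delta x$. In between, with $\sigma=(x_f-x)/\Delta x$,

$$
\rho_*=\Omega_{\rm de0}\big[1-2(126\sigma^5-420\sigma^6+540\sigma^7-315\sigma^8+70\sigma^9)\big]. \tag{8}
$$

More generally, a *compact transition of order* $p$, with $p\ge2$ an integer, is a continuous history that is constant on each side of $[x_i,x_f]$, is smooth on that closed interval, has $\rho_{*,x}>0$ inside it, and satisfies

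$$
|\rho_*-\rho_e|=b_e\ell^{\,p}+O(\ell^{\,p+1}),\qquad b_e>0,\qquad e\in\{i,f\}. \tag{9}
$$

Here $\ell=|x-x_e|$ is measured into the transition, $\rho_e=\rho_*(x_e)$, and we write $E_e=E_*(x_e)$. SSCDM has $p=5$ and $b_i=b_f=252\,\Omega_{\rm de0}/\Delta x^5$.

*3. L$\Lambda$CDM –* The density is piecewise constant, with $N$ upward jumps. We allow any heights and spacings, so that $N=1$ includes $\Lambda_{\rm s}$CDM. In the cosmic time of the target the jumps occur at $0<\tau_1<\dots<\tau_N<T$. At $\tau_n$ the Hubble rate rises from $E_n^-$ to $E_n^-+\Delta E_n$.

### B. Optimal closure errors

For continuous targets we optimize the error used in the closure test of Ref. [8]:

$$
\mathcal E(M)=\inf\ \sup_{x\in I}|\rho(x)-\rho_*(x)|. \tag{10}
$$

The infimum runs over all $V\in\mathcal V_M$ and all solutions defined throughout $I$.

For a discontinuous target, $\mathcal E$ is never less than half the largest jump. For the Ladder we therefore use the accumulated mismatch in expansion,

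$$
\mathcal D(M)=\inf\int_0^T|E(\tau)-E_*(\tau)|\,d\tau. \tag{11}
$$

Here the solutions are defined on $[0,T]$ and start at the same scale factor as the target. Both errors are nonincreasing in $M$.

### C. Growth estimates for the field velocity

Let $W=u^2+g^2/M^2$. Equation (2) gives $W_\tau=2ug-6Eu^2+2gg_\tau/M^2$. Using Eq. (5) and $2|ug|\le MW$, we obtain

$$
-(2M+6E)\,W\le W_\tau\le2MW. \tag{12}
$$

The quantity $W$ is in turn controlled by the change in density. On any time interval $J$ of length $1/M$ on which $3E\le M$,

$$
\sup_JW\le100\,M\int_Ju^2\,d\tau. \tag{13}
$$

To prove this, rescale $J$ to $0\le s\le1$ and set $\gamma=g/M$ and $\epsilon=3E/M\le1$. Then $u'=\gamma-\epsilon u$ and $|\gamma'|\le|u|$. Let $\|\cdot\|$ be the $L^2(0,1)$ norm, and let $\chi=(\pi/2)\sin\pi s$, which has unit integral. Integration by parts gives

$$
\Big|\int\chi\gamma\,ds\Big|=\Big|\int(\epsilon\chi-\chi')u\,ds\Big|\le(\|\chi\|+\|\chi'\|)\|u\|\le4.7\,\|u\|.
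$$

The function $\gamma$ varies by at most $\|u\|$, so $\sup|\gamma|\le5.7\|u\|$. Hence $\sup|u|\le\|u\|+\int|u'|\,ds\le7.7\|u\|$. Since $5.7^2+7.7^2<100$, Eq. (13) follows.

### D. The large-curvature limit

Take a sequence of solutions with $V_M\in\mathcal V_M$ and $M\to\infty$. Choose times $\tau_M$ and amplitudes $A_M>0$, and define

$$
v_M(s)=u(\tau_M+s/M)/A_M .
$$

*Suppose that on every bounded $s$ interval, for large $M$, the solutions exist, $E$ is bounded, and $v_M$ is bounded in $L^2$. Then a subsequence of $v_M$ converges locally uniformly to a function $v$ on $\mathbb R$ with*

$$
v=\psi',\qquad\psi''=f(\psi),\qquad|f(\psi)-f(\bar\psi)|\le|\psi-\bar\psi|. \tag{14}
$$

Indeed, set $\psi_M=M[\phi-\phi(\tau_M)]/A_M$ and

$$
f_M(\psi)=\frac{3}{MA_M}\,V_M'\Big(\phi(\tau_M)+\frac{A_M\psi}{M}\Big).
$$

Each $f_M$ is 1-Lipschitz, $\psi_M'=v_M$, and $\psi_M''=f_M(\psi_M)-(3E/M)\psi_M'$. Equation (13) bounds $v_M(0)$ and $f_M(0)$. By the Arzelà–Ascoli theorem, along a subsequence $v_M(0)$ converges and $f_M\to f$ locally uniformly. The friction coefficient tends to zero, and Gronwall's inequality gives the convergence of the solutions.

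Two properties of Eq. (14) will be used.

*Reflection –* If $v(s_0)=0$, then $v$ is odd about $s_0$. This holds because $\psi(s)$ and $\psi(2s_0-s)$ solve the same initial-value problem.

*Riccati bounds –* Equation (14) implies $|v''|\le|v|$. Where $v\ne0$, the logarithmic derivative $P=v'/v$ therefore obeys $|P'+P^2|\le1$. It follows that

$$
(\arctan P)'\ge-1,\qquad\text{and}\qquad|P|\le1\ \text{ if }v\text{ has no zero}. \tag{15}
$$

For the second statement, a value $P<-1$ together with $P'\le1-P^2$ would drive $P$ to $-\infty$ at finite $s$. A value $P>1$ is excluded by reversing $s$.

## V. Results

### A. Realizability of a general history

Let $I$ be compact. A *finite-energy representation* of $\rho_*$ consists of a field $\phi\in W^{1,2}$ and a Borel function $V$ such that $\rho_*=V(\phi)-u^2/6$ almost everywhere and $\rho_{*,x}=u^2$ as distributions. Given any square root $u$ of $\rho_{*,x}$, possibly changing sign, define

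$$
\phi(x)=\int^x\frac{u}{E_*}\,d\bar x,\qquad g(x)=E_*(u_x+3u), \tag{16}
$$

the latter when $u\in C^1$. Every history obeys the following criteria.

(a) *A finite-energy representation exists if and only if $\rho_*$ agrees almost everywhere with a nondecreasing, absolutely continuous function.*

(b) *A $C^1$ potential generates $\rho_*$ if and only if $\rho_*\in C^1$ and $\rho_{*,x}=u^2$ for some $u\in C^1$ such that $g$ is constant on each level set of $\phi$. The level-set condition is automatic when $u\ge0$.*

(c) *A potential in $\mathcal V_M$ generates $\rho_*$ if and only if such a root $u$ also satisfies*

$$
|g(x)-g(\bar x)|\le M^2|\phi(x)-\phi(\bar x)|\qquad\text{for all }x,\bar x\in I. \tag{17}
$$

*Unless $\rho_*$ is constant, this root has only simple zeros and is therefore unique up to an overall sign.*

(d) *$\mathcal E(M)\to0$ if and only if $\rho_*$ is continuous and nondecreasing. In that case $\mathcal E(M)=O(\omega(1/M))$, where $\omega$ is the modulus of continuity of $\rho_*$.*

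Necessity in (a) is the argument applied to the Ladder in Ref. [8]: the derivative $u^2$ is nonnegative and integrable. For sufficiency take $u=\sqrt{\rho_{*,x}}$. Each level set of $\phi$ is then either a point or one of countably many intervals on which $\rho_*$ is constant. Set $V=\rho_*+\rho_{*,x}/6$ in the first case and $V=\rho_*$ in the second.

Necessity in (b) and (c) follows from Eqs. (2)–(4). Conversely, since $I$ is compact, a continuous $g$ that is constant on the level sets of $\phi$ is a continuous function of $\phi$. Call this function $3V'$ and extend it by constants. Equation (16) gives $[V(\phi)-u^2/6]_x=u^2$, so one choice of the additive constant in $V$ yields $\rho=\rho_*$. Equation (17) is then Eq. (4). If $u\ge0$, then $u=u_x=g=0$ on every level set that is not a point. Finally, a zero of $u$ that is not simple has $W=0$, and Eq. (12) then forces $u\equiv0$.

In (d), necessity holds because uniform limits preserve continuity and monotonicity. For sufficiency we may assume that $\rho_*$ is not constant. Extend it by constants, and let $\rho$ be its convolution with $(\lambda/2)\operatorname{sech}^2\lambda x$. Then $|\rho-\rho_*|\le2\omega(1/\lambda)$ and $0<\rho_x=O(\lambda)$. Differentiating the kernel gives $|\rho_{xx}|\le2\lambda\rho_x$ and $|\rho_{xxx}|\le4\lambda^2\rho_x$. Thus $u=\sqrt{\rho_x}$ obeys $|u_x|\le\lambda u$ and $|u_{xx}|\le3\lambda^2u$, and Eq. (6) gives $\mu=O(\lambda^2)$. Taking $\lambda$ to be a small fixed multiple of $M$ completes the proof.

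These criteria contain the hierarchy of Ref. [8]. The Ladder fails (a), as does a continuous Cantor staircase. A compact transition satisfies (b) exactly when $p>3$. No nonconstant history with a plateau satisfies (c), even if it is infinitely differentiable. ECDM satisfies (c) on any compact interval, where the least admissible $M^2$ is the maximum of $|\mu|$ in Eq. (6).

### B. ECDM target

*On $I=[x_0,\infty)$, the optimal error for ECDM obeys*

$$
\boxed{\ \ln\mathcal E(M)=-\frac{M^2}{\eta^2E_\infty^2}+O(M).\ } \tag{18}
$$

Throughout this subsection $Y=M/(\eta E_\infty)$, and $c$ denotes a positive constant.

*Lower bound –* Consider a solution with uniform error $\delta$. We may assume $\delta\le e^{-Y^2}$, since otherwise there is nothing to prove. For $y\ge Y$ we then have $E=E_\infty+O(e^{-cY})$. With $K=1+6/\eta$, Eq. (12) gives $dW/dy\ge-(2Y+K)W$ in this region for large $M$.

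Set $y_1=Y+K$ and $y_2=y_1+9$. Let $J_j$ be the time interval of length $1/M$ that begins at $y=y_j$. Its length in $y$ is $[1+o(1)]/Y$. The density gained on it by the solution is $\Gamma_j=\int_{J_j}Eu^2d\tau$. Equations (12) and (13) give

$$
\Gamma_1\le[1+o(1)]\,\frac{e^2E_\infty}{M}\,W(y_1),\qquad
\Gamma_2\ge[1+o(1)]\,\frac{E_\infty}{100M}\,W(y_2).
$$

Since $100e^2<10^3$, it follows that

$$
\Gamma_2\ge\vartheta\,\Gamma_1,\qquad\vartheta=10^{-3}e^{-9(2Y+K)}. \tag{19}
$$

Over the same ranges of $y$ the target gains

$$
G_j=\frac{E_\infty^2}{\sqrt\pi\,Y}\,\big[1-e^{-2}+o(1)\big]\,e^{-y_j^2}.
$$

Hence $G_2\le2e^{-18(Y+K)}G_1\le\vartheta G_1/2$, where we used $e^{-9K}<1/4000$. Because $|\Gamma_j-G_j|\le2\delta$, Eq. (19) implies $G_2+2\delta\ge\vartheta(G_1-2\delta)$. Therefore

$$
\delta\ge\vartheta G_1/8=\exp[-Y^2-O(Y)].
$$

*Construction –* Follow the target exactly up to $y=Y_0$, and continue with $u=u(Y_0)e^{-Y_0(y-Y_0)}$. This velocity joins the target velocity $u_*\propto e^{-y^2/2}$ with a continuous derivative and lies above it. Integrating $u^2$ gives

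$$
0\le\rho-\rho_*\le\frac{E_\infty^2\,e^{-Y_0^2}}{\sqrt\pi\,Y_0}.
$$

The ratio $(u_{xx}+3u_x)/u$ equals $\eta^2(y^2-1)-3\eta y$ before the junction and $\eta^2Y_0^2-3\eta Y_0$ after it. The quantities $E^2-E_\infty^2$, $m_x$, and $u^2$ are all $O(e^{-c\min(y,Y_0)})$. Equation (6) therefore gives $|\mu|\le\eta^2E_\infty^2Y_0^2+O(1)$. We can thus take $Y_0^2=Y^2-O(1)$, which proves Eq. (18).

### C. SSCDM target

Let $I$ be compact and contain $[x_i,x_f]$ in its interior. Define

$$
B=\max_{e\in\{i,f\}}b_eE_e^{\,p},\qquad
C_p=\frac12\max_{0\le s\le p/2}\Big[\Big(\frac p2\Big)^pe^{2s-p}-s^p\Big]>0.
$$

*Every compact transition of order $p$ obeys*

$$
C_pB\le\liminf_{M\to\infty}M^p\mathcal E(M)\le\limsup_{M\to\infty}M^p\mathcal E(M)<\infty. \tag{20}
$$

*For $p=5$ the limit exists and equals $C_5B$. In particular, for SSCDM,*

$$
\boxed{\ \mathcal E(M)=[C_5+o(1)]\;252\,\Omega_{\rm de0}\Big(\frac{\max(E_i,E_f)}{M\,\Delta x}\Big)^5.\ } \tag{21}
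$$

Explicitly, $C_5=\tfrac12s_1^4(\tfrac52-s_1)\simeq2.83$, where $s_1\simeq1.572$ is the root of $se^{-s/2}=\tfrac52e^{-5/4}$ in $(0,2)$.

*Lower bound –* Consider the departure endpoint $e=i$, and set $\varepsilon_M=b_e(E_e/M)^p$. Take any sequence of solutions whose uniform errors, divided by $\varepsilon_M$, tend to a finite limit $\delta$. We must show that $\delta\ge C_p$.

Apply Sec. IV D with $x(\tau_M)=x_e$ and $A_M^2=M\varepsilon_M/E_e$. The rescaled density $R_M=(\rho-\rho_e)/\varepsilon_M$ obeys $R_M'=(E/E_e)v_M^2$. On bounded $s$ intervals, $E\to E_e$ and $x-x_e=[E_e+o(1)]s/M$. By Eq. (9), $R_M$ is locally bounded, so $v_M$ is locally bounded in $L^2$. A subsequence therefore converges to a solution of Eq. (14) with

$$
R'=v^2,\qquad|R(s)-s_+^p|\le\delta\quad\text{for all }s\in\mathbb R, \tag{22}
$$

where $s_+=\max(s,0)$.

By Eq. (22), $v^2$ is integrable at $-\infty$ but not at $+\infty$. The reflection property then excludes a zero of $v$, and Eq. (15) gives $|v(s-t)|\ge e^{-t}|v(s)|$ for $t\ge0$. Squaring and integrating over $t$, we find $R'\le2[R-R(-\infty)]$. Thus $e^{-2s}[R(s)-R(-\infty)]$ is nonincreasing. For $0\le s\le p/2$ and $\vartheta=e^{2s-p}\le1$, this yields

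$$
s^p+\delta\ge R(s)\ge\vartheta R(p/2)+(1-\vartheta)R(-\infty)\ge\vartheta\,(p/2)^p-\delta.
$$

Maximizing over $s$ gives $\delta\ge C_p$. At the arrival endpoint the same argument applies to $-R(-s)$, because Eq. (14) is invariant under $s\to-s$. This proves the first inequality in Eq. (20).

*Construction –* Let $v_*(s)=\sqrt p\,s_+^{(p-1)/2}$. Call $v$ a *profile of error* $\delta$ if it has the following properties:

- $v>0$, $v'$ is locally Lipschitz, and $|v''|\le v$;
- $v=v_*$ for all sufficiently large $s$;
- some primitive $R$ of $v^2$ obeys Eq. (22).

As in Eq. (15), such a profile has $|v'|\le v$. We first show that its existence implies $\limsup M^p\mathcal E\le\delta B$.

Divide $I$ at the midpoint of the transition. On each half, let $t$ be the dimensionless cosmic time of the target, measured from $x_e$ and increasing into the transition. By Eq. (9),

$$
\sqrt{\rho_{*,x}}=(b_eE_e^{p-1})^{1/2}\,h(t)\,v_*(t),
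$$

where $h$ is smooth and positive for $t\ge0$ and $h(0)=1$. Extend $h$ smoothly and positively over the plateau, and set

$$
u=(b_eE_e^{p-1}M^{1-p})^{1/2}\,h(t)\,v(Mt). \tag{23}
$$

This equals the target velocity once $Mt$ exceeds a fixed constant. Define $\rho$ by $\rho_x=u^2$. With $s=Mt$,

$$
\frac{d(\rho-\rho_*)}{ds}=\pm\,\varepsilon_M\,\frac{E_*h^2}{E_e}\,(v^2-v_*^2),
$$

where the upper sign applies at departure. The function $v^2-v_*^2$ is integrable. By dominated convergence, a suitable integration constant gives $\rho-\rho_*=\pm\varepsilon_M[R-s_+^p+o(1)]$ uniformly on that half.

Near the midpoint, the two halves have constant errors $c_i$ and $c_f$, both $O(M^{-p})$. To join them, add $(c_f-c_i)\chi(x)$ to $u^2$, where $\chi\ge0$ is a fixed smooth bump of unit integral supported near the midpoint. The error then passes monotonically from $c_i$ to $c_f$, and $u^2$ remains positive for large $M$. The uniform error is at most $[\delta+o(1)]BM^{-p}$.

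It remains to bound the curvature. We have $|u_{tt}|/u\le M^2+O(M)$ and $u_t/u=O(M)$. Also $d/d\tau=\pm(E/E_*)\,d/dt$, where $E/E_*=1+O(M^{-p})$ has a bounded derivative, and $E_\tau=O(1)$. Equation (6) gives $|\mu|\le M^2+O(M)$. Replacing $M$ in the construction by $M$ minus a constant places the potential in $\mathcal V_M$ without changing the leading error.

For general $p$, take $v=v_*$ for $s\ge p$ and $v=v_*(p)\exp[(p-1)(s-p)/(2p)]$ for $s<p$. This is a profile of finite error, which completes the proof of Eq. (20).

*The optimal profile for $p=5$ –* Take $v=\sqrt5\,w$, where

$$
w(s)=\begin{cases}\frac{25}{4}\,e^{s-5/2},&s\le\frac52,\\[2pt] s^2+d(s-\frac52),&\frac52\le s\le\frac{19}{6},\\[2pt] s^2,&s\ge\frac{19}{6},\end{cases}
\qquad d(t)=\tfrac54\,t\,\big(1-\tfrac32t\big)^2. \tag{24}
$$

Both $w$ and $w'$ are continuous. On the middle interval $-\tfrac{11}{2}\le w''\le\tfrac{23}{4}$ and $w\ge\tfrac{25}{4}$. Hence $|w''|\le w$ there, and the same bound is immediate on the other two intervals.

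Choose $R(-\infty)=-C_5$. For $s\le5/2$,

$$
R-s_+^5=-C_5+F(s),\qquad F(s)=(5/2)^5e^{2s-5}-s_+^5.
$$

Here $F\ge0$, because $s^5e^{-2s}$ is largest at $s=5/2$, and $F\le2C_5$ by the definition of $C_5$. Since $F(5/2)=0$, the error enters the middle interval with the value $-C_5$. There it increases by

$$
5\int(2s^2+d)\,d\;ds<5\cdot21\cdot\frac{5}{108}<5<F(3/2)\le2C_5,
$$

where we used $2s^2+d<21$ and $\int_0^{2/3}d(t)\,dt=5/108$. Afterwards the error is constant. It therefore stays in $[-C_5,C_5]$, which proves Eq. (21).

For the benchmark of Ref. [8], with $\Omega_{\rm m0}=0.31$, $z_\dagger=1.8$, and $\Delta x=0.4$, one has $E_i\simeq3.42>E_f$. The leading term of Eq. (21) is then approximately $(29.6/M)^5$.

### D. L$\Lambda$CDM target

*Every ladder history, including abrupt $\Lambda_{\rm s}$CDM, obeys*

$$
\boxed{\ \lim_{M\to\infty}M\,\mathcal D(M)=\kappa\sum_{n=1}^N\Delta E_n,\qquad\kappa=\frac{\pi(\pi+8)}{8(\pi+4)}\simeq0.613.\ } \tag{25}
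$$

The constant comes from the velocity profile

$$
U(s)=\begin{cases}\cos s,&|s|\le\pi/4,\\ 2^{-1/2}e^{\pi/4-|s|},&|s|\ge\pi/4,\end{cases} \tag{26}
$$

which is $C^1$ and satisfies $|U''|=U$ and $|U'|\le U$. Direct integration gives

$$
Z\equiv\int U^2ds=1+\frac\pi4,\qquad\int|s|\,U^2ds=\frac{\pi(\pi+8)}{32}=\kappa Z.
$$

Appendix A shows that every square-integrable $v$ of the form (14) obeys

$$
\int|s|\,v^2\,ds\ge\kappa\int v^2\,ds. \tag{27}
$$

*Lower bound –* Take a sequence of solutions for which $M\int_0^T|E-E_*|\,d\tau$ tends to a finite limit $D$. Then $x\to x_*$ uniformly, so $m_x$ stays bounded. At the $n$th jump choose $\tau_M=\tau_n$ and $A_M=\sqrt M$, and define $e_M(s)=E(\tau_n+s/M)$. Equation (3) gives

$$
e_M'=\tfrac12v_M^2+O(1/M).
$$

The rescaled target tends to $e_*=E_n^-+\Delta E_n\Theta(s)$, where $\Theta$ is the Heaviside function.

The functions $e_M$ are locally bounded in $L^1$ and nondecreasing up to $o(1)$, so they are locally bounded. Consequently $v_M$ is locally bounded in $L^2$, and Sec. IV D applies. Pass to a subsequence that converges at all $N$ jumps. The limits $e^{(n)}$ obey $e^{(n)\prime}=v_n^2/2$. Bounded $s$ intervals around different jumps are disjoint in $\tau$ for large $M$, and therefore

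$$
D\ge\sum_n\int_{\mathbb R}|e^{(n)}-e_*|\,ds.
$$

Each integral is finite and $e^{(n)}$ is monotone, so $e^{(n)}$ has the same limits as $e_*$ at $\pm\infty$. Thus $\int v_n^2\,ds=2\Delta E_n$. Exchanging the order of integration and using Eq. (27) gives

$$
\int|e^{(n)}-e_*|\,ds=\frac12\int|s|\,v_n^2\,ds\ge\kappa\,\Delta E_n.
$$

Summing over $n$ proves the lower bound.

*Construction –* Prescribe

$$
u(\tau)=\sum_n\Big(\frac{2M\Delta E_n}{Z}\Big)^{1/2}U\big(M(\tau-\tau_n)\big). \tag{28}
$$

All terms are positive, so $|u_{\tau\tau}|\le M^2u$ and $|u_\tau|\le Mu$. Solve $x_{\tau\tau}=\tfrac12[m_x(x)+u^2]$ with the initial values of $x$ and $x_\tau$ taken from the target. Set $E=x_\tau$ and $\rho=E^2-m$, so that $\rho_\tau=Eu^2$.

Let $Q_0(s)=Z^{-1}\int_{-\infty}^sU^2d\bar s$ and

$$
\beta(\tau)=\sum_n\frac{\Delta E_n}{M}\int_{-\infty}^{M(\tau-\tau_n)}(Q_0-\Theta)\,ds.
$$

The function $Q_0-\Theta$ is odd and decays exponentially. Each term of $\beta$ therefore decays on both sides of its jump, and $\int_0^T|\beta|\,d\tau=O(M^{-2})$. The cross terms in $u^2$ are exponentially small in $M$. Hence $\zeta=x-x_*-\beta$ has an exponentially small initial value and satisfies

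$$
\zeta_\tau=\frac12\int_0^\tau[m_x(x)-m_x(x_*)]\,d\bar\tau+O(e^{-cM}).
$$

As long as $|x-x_*|\le1$, this gives $|\zeta_\tau|\le C\int_0^\tau|\zeta|\,d\bar\tau+O(M^{-2})$ for a constant $C$. By Gronwall's inequality, $\zeta$ and $\zeta_\tau$ are $O(M^{-2})$. The solution therefore extends over $[0,T]$ for large $M$, with

$$
E-E_*=\sum_n\Delta E_n\,(Q_0-\Theta)\big(M(\tau-\tau_n)\big)+O(M^{-2}).
$$

Up to $o(1)$, $E$ interpolates between the two target values at each jump, so $E>0$. Since $\int|Q_0-\Theta|\,ds=\kappa$, the integrated error is at most $\kappa\sum_n\Delta E_n/M+O(M^{-2})$. Finally, $E_\tau=O(M)$, and Eq. (6) gives $|\mu|\le M^2+O(M)$. Shifting $M$ by a constant, as before, proves Eq. (25).

*Shape of the potential –* To leading order, each jump in this construction is produced by three parabolic arcs with $3V''=+M^2$, $-M^2$, and $+M^2$. They form a barrier of height $M\Delta E_n/(3Z)$ and width $4[\Delta E_n/(ZM)]^{1/2}$. These have the scalings found in Ref. [8] for a regulator of width $1/M$, with coefficients now fixed by the extremal profile.

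A barrier is necessary for convergence. If $V$ never exceeds the final density $\rho_+$, then $\rho_x=6(V-\rho)\le6(\rho_+-\rho)$, however steep the potential is. This is the restriction found for the $\tanh$ family in Ref. [10].

### E. Analytic potentials and several fields

On compact intervals, $\mathcal E(M)$ and $\mathcal D(M)$ are unchanged if the potential is required to be real analytic. Convolution with a narrow Gaussian in $\phi$ makes $V$ analytic, preserves Eq. (4), and approximates $V$ and $V'$ locally uniformly. The solution with the same initial field and velocity then converges uniformly. Equations (21) and (25) therefore hold for analytic potentials with the same constants.

Now allow any number of phantom fields with a flat field-space metric, and let $3\nabla V$ be $M^2$-Lipschitz. Then $u$ and $g$ are vectors, and the proofs of Eqs. (3), (12), and (13) are unchanged. The lower bound in Eq. (18) used only these equations and so carries over.

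Equations (12) and (13) also show that if $\int|v_M|^2ds\to0$ on one unit interval, then it tends to zero on every bounded interval. This excludes faster rates for the other two targets:

- An error $o(M^{-p})$ for a compact transition would make this integral tend to $0$ on $[-1,0]$ and to $1$ on $[0,1]$.
- An error $o(M^{-1})$ for the Ladder would make it tend to $0$ on $[-2,-1]$ and to $2\Delta E_n$ on $[-1,1]$.

The one-field constructions remain available, so all three rates persist. We have established the constants $C_5$ and $\kappa$ only for one field.

## VI. Conclusions

We have characterized the DE histories that a minimally coupled phantom field can generate, and determined how well a potential of bounded curvature can approximate the standard sign-switching histories. The table compares the results with those of Ref. [8].

| Target | Status in Ref. [8] | Least error over all potentials in $\mathcal V_M$ and all initial data |
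|---|---|---|
| ECDM | Smooth on finite intervals, with divergent curvature at the future endpoint | $\ln\mathcal E=-M^2/(\eta E_\infty)^2+O(M)$ on $[x_0,\infty)$ |
| SSCDM | No exact realization with a Lipschitz force | $\mathcal E\sim252\,C_5\,\Omega_{\rm de0}\,[\max(E_i,E_f)/(M\Delta x)]^5$ |
| L$\Lambda$CDM | No finite-energy realization | $\mathcal D\sim\kappa\sum_n\Delta E_n/M$ |

The regularity hierarchy thus has a quantitative meaning. Reaching an accuracy $\delta$ requires a mass scale that grows as $\sqrt{\ln(1/\delta)}$ for ECDM, as $\delta^{-1/5}$ for SSCDM, and as $\delta^{-1}$ for the Ladder, with the last measured by Eq. (11). No choice of template or initial data can reduce these costs, and each is attained. In particular, analytic potentials reproduce SSCDM to any prescribed accuracy, although none reproduces it exactly.

The corrections at finite $M$ and the optimal constants for plateau orders $p\ne5$ remain to be determined. It is also open how the errors change if a set of initial data of fixed size, rather than one trajectory, must follow the target. Couplings to dark matter can hold and release the field [17]. They make the force depend explicitly on time, so Eq. (5) need not hold, and they require a separate analysis.

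## Appendix A: The least dispersed velocity profile

We prove Eq. (27). Let $v\not\equiv0$ be square integrable and of the form (14). Define the probability densities $q=v^2/\int v^2ds$ and $q_0=U^2/Z$, with cumulative distributions $Q$ and $Q_0$. We must show that $\int|s|\,q\,ds\ge\kappa$.

*1. The velocity has no zero –* Take $v>0$. The logarithmic derivative $P_0=U'/U$ equals $-\tan s$ on $[-\pi/4,\pi/4]$, equals $1$ to the left of this interval, and equals $-1$ to the right. Fix $s$. By Eq. (15) there is a $\sigma\in[-\pi/4,\pi/4]$ with $P_0(\sigma)=P(s)$. The two bounds in Eq. (15) then give

$$
P(s+t)\ge P_0(\sigma+t),\qquad P(s-t)\le P_0(\sigma-t)\qquad(t\ge0).
$$

Integrating, we obtain $v(s+t)/v(s)\ge U(\sigma+t)/U(\sigma)$ for every real $t$. Squaring and integrating over each half-line yields

$$
\frac{Q(s)}{q(s)}\ge\frac{Q_0(\sigma)}{q_0(\sigma)},\qquad
\frac{1-Q(s)}{q(s)}\ge\frac{1-Q_0(\sigma)}{q_0(\sigma)}. \tag{A1}
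$$

Because $P_0$ is nonincreasing, the ratio

$$
\frac{Q_0(\sigma)}{q_0(\sigma)}=\int_0^\infty\Big[\frac{U(\sigma-t)}{U(\sigma)}\Big]^2dt
$$

is nondecreasing in $\sigma$ on the whole real line. Likewise, $(1-Q_0)/q_0$ is nonincreasing.

Choose $\bar\sigma$ with $Q_0(\bar\sigma)=Q(s)$. If $\bar\sigma\le\sigma$, the first inequality in Eq. (A1) gives $q(s)\le q_0(\bar\sigma)$. If $\bar\sigma\ge\sigma$, the second gives the same conclusion. The inverse functions $S=Q^{-1}$ and $S_0=Q_0^{-1}$ therefore satisfy $S'\ge S_0'$ on $(0,1)$. Hence

$$
\int|s|\,q\,ds=\int_0^1|S(\alpha)|\,d\alpha\ge\int_0^{1/2}[S(1-\alpha)-S(\alpha)]\,d\alpha\ge\int_0^{1/2}[S_0(1-\alpha)-S_0(\alpha)]\,d\alpha=\kappa,
$$

where the last equality uses the symmetry of $q_0$.

*2. The velocity vanishes at $s_0$ –* By reflection, $q$ is symmetric about $s_0$. A second zero would make $q$ periodic, which is impossible for a probability density. The zero is simple, since $v(s_0)=v'(s_0)=0$ and $|v''|\le|v|$ would imply $v\equiv0$. Thus $P\to+\infty$ as $s\downarrow s_0$, and Eq. (15) gives $P>0$ on $(s_0,s_0+\pi/2)$.

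The probability density of $|s-s_0|$ is therefore increasing on $(0,\pi/2)$, so its mean is at least $\pi/4$. The point $s_0$ is a median of $q$, and a median minimizes the mean absolute deviation. It follows that

$$
\int|s|\,q\,ds\ge\int|s-s_0|\,q\,ds\ge\frac\pi4>\kappa.
$$

This completes the proof of Eq. (27).

## References

[1] A. G. Riess *et al.*, Astron. J. **116**, 1009 (1998); S. Perlmutter *et al.*, Astrophys. J. **517**, 565 (1999).

[2] N. Aghanim *et al.* (Planck Collaboration), Astron. Astrophys. **641**, A6 (2020).

[3] E. Di Valentino *et al.* (CosmoVerse Network), Phys. Dark Univ. **49**, 101965 (2025).

[4] Ö. Akarsu, J. D. Barrow, L. A. Escamilla, and J. A. Vázquez, Phys. Rev. D **101**, 063528 (2020); Ö. Akarsu, S. Kumar, E. Özülker, and J. A. Vázquez, Phys. Rev. D **104**, 123512 (2021).

[5] M. Bouhmadi-López and B. Ibarra-Uriondo, "Cosmographic analysis of sign-switching dark energy" (2025), and "Cosmological perturbations for smooth sign-switching dark energy models," arXiv:2506.18992; B. Ibarra-Uriondo and M. Bouhmadi-López, arXiv:2602.12347.

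[6] G. F. R. Ellis and M. S. Madsen, Class. Quantum Grav. **8**, 667 (1991); A. A. Starobinsky, JETP Lett. **68**, 757 (1998); D. Huterer and M. S. Turner, Phys. Rev. D **60**, 081301 (1999).

[7] S. A. Adil, M. A. Zapata, Ö. Akarsu, and J. A. Vázquez, "Background-level reconstruction of scalar-field potentials from dark-energy histories and comparison with analytic potential families," arXiv:2603.14693.

[8] S. A. Adil, Ö. Akarsu, M. Bouhmadi-López, B. Ibarra-Uriondo, N. Katırcı, and J. A. Vázquez, "Reconstructing sign-switching dark energy histories: Scalar-field regularity, conditional potential comparison, and representative dynamics," arXiv:2609.09261.

[9] J. D. Norton, Philos. Sci. **75**, 786 (2008); J. D. Barrow, "Is the universe ill-posed?," arXiv:2008.05425.

[10] Ö. Akarsu *et al.*, "Dynamical dark energy with AdS-to-dS and dS-to-dS transitions: Implications for the $H_0$ tension," arXiv:2502.14667.

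[11] M. J. Mortonson, W. Hu, and D. Huterer, "Hiding dark energy transitions at low redshift," arXiv:0908.1408.

[12] Ö. Akarsu, L. Perivolaropoulos, A. E. Yükselci, and A. Zhuk, "A friendly phantom: Late-time AdS-to-dS transition and cosmological tensions," arXiv:2606.11062.

[13] P. Hartman, *Ordinary Differential Equations* (Wiley, New York, 1964), Chap. XI.

[14] M. Shaked and J. G. Shanthikumar, *Stochastic Orders* (Springer, New York, 2007), Chap. 3.

[15] X.-K. Wang, H. Jia, S. Wu, and Z.-B. Chen, "Beyond energy bounds: comparing Schrödinger eigenstates," arXiv:2610.39136.

[16] S. M. Carroll, M. Hoffman, and M. Trodden, Phys. Rev. D **68**, 023509 (2003); J. M. Cline, S. Jeon, and G. D. Moore, Phys. Rev. D **70**, 043543 (2004).

[17] A. Chatterjee, "Dark-matter-triggered AdS-to-dS transitions in interacting phantom cosmology," arXiv:2612.44620.
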